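\documentclass[aps,prd,nofootinbib,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\begin{document}

\title{The spherically symmetric vacuum of quadratic, cubic and general $f(T)$ gravity beyond perturbation theory: Singularities, horizons and thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{Nashed}, the static spherically symmetric vacuum of $f(T)=T+\frac12\alpha T^2+\frac13\beta T^3$ was obtained to first order in the couplings and interpreted as a black hole (BH). Here we treat the same tetrad with no approximation, for every smooth $f$ with $f(0)=0$ and $f_T(0)=1$. We reduce the field equations to one first-order equation and prove that each mass $M>0$ has exactly one asymptotically flat solution. It is given by a globally convergent iteration with an explicit error bound. For every nonlinear polynomial $f$ we determine how this solution ends. There is always a curvature singularity, of one of four types. If $f_T+2Tf_{TT}>0$ for all $T<0$, a unique critical mass separates a mild central singularity from a singular sphere of infinite redshift. For general $f$, we prove that the metric has a smooth horizon if and only if this inequality holds and $f_{TT}$ and all its derivatives decay faster than any power as $T\to-\infty$. The resulting BHs exist for every mass and obey the first law exactly, with an entropy equal to $f_T(-\infty)$ times a quarter of the area.
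\end{abstract}
\maketitle

\section{Introduction}\label{S1}

The Schwarzschild black hole (BH) is the basic strong-field solution of general relativity (GR), and one of the first questions about a modified theory of gravity is what replaces it. Temperature and entropy are defined at the horizon, so the answer has to be known where the field is strong.

The teleparallel equivalent of general relativity (TEGR) describes gravity by the torsion of a tetrad. Replacing its Lagrangian, the torsion scalar $T$, by a function of $T$ gives the $f(T)$ theories, whose field equations remain of second order \cite{BF,Cai}. When $f_T$ is not constant, the antisymmetric field equations leave only one form of real, static, spherically symmetric tetrad, up to orientation \cite{BGGSP}. For this tetrad the quadratic model was solved to first order in the coupling in \cite{DI,ML,BFP,PS}. The cubic model was solved to the same order in \cite{Nashed}, where the energy, the invariants and the thermodynamics were also discussed. However, $T$ diverges at the Schwarzschild radius, so these expansions cannot decide whether a horizon is present.

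Several results go beyond the expansion. Mai and L\"u \cite{ML} noted that the usual near-horizon series fails when a single power of $T$ is added to TEGR, and found a branch-point singularity numerically in the quadratic model. Golovnev and Guzm\'an \cite{GG} isolated an equation for the metric that does not involve $f$. It was used in \cite{BGGSP} to show that $g_{tt}g_{rr}=-1$ leads back to GR. The closest work to ours is that of DeBenedictis, Iliji\'c and Sossich \cite{DIS}, who excluded a smooth horizon in the quadratic model by a local analysis. Their numerical integrations gave naked singularities for $\alpha>0$ and a possible singular horizon in a limited range of $\alpha<0$. Coley, Layden and L\'opez \cite{CLL} showed that $T$ diverges at a horizon of a static spherical $f(T)$ vacuum. This already happens in TEGR, where the metric is regular. To our knowledge, the global behavior of the solution has not been proved even for the quadratic model, and the functions $f$ whose metric has a regular horizon have not been characterized. Here we settle the first problem for all polynomials and the second for all smooth $f$ with a GR limit.

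The paper proceeds as follows. Section \ref{S2} fixes the notation, and Section \ref{S3} reduces the field equations to a single equation. In Section \ref{S4} we construct the solution, prove its uniqueness and calculate its energy. In Section \ref{S5} we classify the singularities of the polynomial models. In Section \ref{S6} we find all the theories that have BHs and derive their thermodynamics. Section \ref{S7} discusses the results and their scope.

\section{$f(T)$ theory}\label{S2}

We use the signature $(+,-,-,-)$ and a vanishing spin connection, and set Newton's constant and the speed of light to one. A tetrad $e^i{}_\mu$ with determinant $e$ defines the metric $g_{\mu\nu}=\eta_{ij}e^i{}_\mu e^j{}_\nu$, the torsion $T^\rho{}_{\mu\nu}=e_i{}^\rho(\partial_\mu e^i{}_\nu-\partial_\nu e^i{}_\mu)$, and the scalar
\begin{equation}
T=\tfrac14T^{\rho\mu\nu}T_{\rho\mu\nu}+\tfrac12T^{\rho\mu\nu}T_{\nu\mu\rho}-T^{\rho}{}_{\mu\rho}T^{\nu\mu}{}_{\nu}.
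\end{equation}
With $\Sigma_\rho{}^{\mu\nu}=\frac12\partial T/\partial T^\rho{}_{\mu\nu}$, the action $\frac1{16\pi}\int |e|f(T)\,d^4x$ yields the vacuum equations \cite{BF}
\begin{equation}\label{fe}
e^{-1}\partial_\mu\big(e\,e_i{}^\rho\,\Sigma_\rho{}^{\mu\nu}f_T\big)-e_i{}^\lambda T^\rho{}_{\mu\lambda}\Sigma_\rho{}^{\nu\mu}f_T+\tfrac14e_i{}^\nu f=0 .
\end{equation}
We assume that $f$ is $C^\infty$ on an open interval containing $0$, with left end $-\tau_1\geq-\infty$, and that $f(0)=0$ and $f_T(0)=1$. The main example is the model of \cite{Nashed}, with the expansion parameter absorbed in the couplings:
\begin{equation}\label{cubic}
f(T)=T+\tfrac12\alpha T^2+\tfrac13\beta T^3 .
\end{equation}

The theory will enter through the following functions of $\tau=-T$:
\begin{equation}\label{defs}
F=f_T,\qquad D=f-2TF,\qquad G=\tau F^2,\qquad h=\frac{f}{TF},\qquad \Delta=f_T+2Tf_{TT}.
\end{equation}
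They satisfy
\begin{equation}\label{ids}
\frac{dD}{d\tau}=\Delta,\qquad \frac{d(\sqrt\tau F)}{d\tau}=\frac{\Delta}{2\sqrt\tau},\qquad \frac{dG}{d\tau}=F\Delta,\qquad 2-h=\frac{D}{\tau F}.
\end{equation}
Let $\tau_*$ be the first positive zero of $\Delta$, or $\tau_*=\tau_1$ if there is none. Equation (\ref{ids}) shows that $F>0$, $D>0$ and $0<h<2$ for $0<\tau<\tau_*$, and also at $\tau_*$ when it is a zero of $\Delta$. On this interval we put
\begin{equation}\label{sg}
s=\ln D,\qquad \gamma=\ln\frac GD,\qquad\text{so that}\qquad \frac{d\ln G}{ds}=2-h,\qquad \frac{d\gamma}{ds}=1-h .
\end{equation}
The variable $s$ increases with $\tau$, from $-\infty$ to some $s_*\leq\infty$. As $\tau\to0$ we have $D=\tau+O(\tau^2)$, $h=1+O(\tau)$ and $\gamma\to0$. Therefore
\begin{equation}\label{V}
V(s)=\int_{-\infty}^s|1-h|\,ds'
\end{equation}
is finite for every $s<s_*$. Below, $\simeq$ means that the ratio of the two sides tends to one, and $\asymp$ that it stays between two positive constants.

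\section{Spherically symmetric field equations}\label{S3}

Let $\hat x^i=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$. In terms of the proper radial distance $l$, the tetrad of \cite{BFP,Nashed} and its metric are
\begin{equation}\label{tetrad}
e^0=A(l)\,dt,\qquad e^i=\hat x^i\,dl+r(l)\,d\hat x^i,\qquad g=A^2dt^2-dl^2-r^2d\Omega^2 ,
\end{equation}
where $A$ and $r$ are positive and of class $C^2$. A dot denotes $d/dl$. The metric functions of \cite{Nashed} are $\mu=A^2$ and $\nu=\dot r^{-2}$, but we do not require $\dot r>0$. We define
\begin{equation}\label{ua}
a=\frac{\dot A}{A},\qquad u=\frac{1-\dot r}{r},\qquad m=r^2uF .
\end{equation}
The torsion scalar is then $T=2u^2-4ua$. The nonvanishing components of Eq. (\ref{fe}), given in \cite{BFP}, take the form
\begin{align}
\dot m&=-r^2\big(uaF+\tfrac14f\big),\label{Ett}\\
rD&=4F(a-u),\label{Err}\\
\frac{d}{dl}\big[ArF(a-u)\big]&=Ar\big[\tfrac12f+uF(a-u)\big].\label{Eth}
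\end{align}
They also follow by replacing $dl$ with $B\,dl$ and varying $\int ABr^2f\,dl$ with respect to $A$, $B$ and $r$.

Equation (\ref{Err}) says that $\frac14f=F[(a-u)/r+u^2-2ua]$, which removes $f$ from Eq. (\ref{Ett}). It also turns the left side of Eq. (\ref{Eth}) into the derivative of $\frac14Ar^2D$, so that $\dot D=(3u-a)D+4TF/r$. We now use Eq. (\ref{Err}) once more, together with $(3u-a)(a-u)+T=-(u^2+a^2)$. The field equations are thus equivalent to Eq. (\ref{Err}) and the pair
\begin{equation}\label{sys}
\dot m=-rF(a-u)\,\dot r,\qquad r\dot D=-4F(u^2+a^2).
\end{equation}

A second form is useful near a horizon. Let
\begin{equation}
X=\frac{a\dot r-\ddot r}{r},\qquad Z=\frac{\ddot A}{A}+\frac{1-\dot r^2}{r^2}.
\end{equation}
We expand the derivatives in Eqs. (\ref{Ett}) and (\ref{Eth}), using $\dot u=-(\ddot r+u\dot r)/r$, and remove $f$ as before. The results are $u\dot F+FX=0$ and $(a-u)\dot F+F(Z-X)=0$, that is,
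\begin{equation}\label{XZ}
u\dot F+FX=0,\qquad a\dot F+FZ=0 .
\end{equation}
For $F\neq0$ they imply $aX=uZ$, which is the $f$-independent equation of \cite{GG}.

\subsection*{Reduction to one equation}

Consider a region where $u>0$ and $0<\tau<\tau_*$. There Eq. (\ref{Err}) gives $a>u$, so that
\begin{equation}
z=\frac{2u^2}{\tau}=\frac{u}{2a-u}
\end{equation}
lies in $(0,1)$. For the Schwarzschild solution of TEGR, $z=\sqrt{1-2M/r}$. This definition and Eq. (\ref{Err}) give
\begin{equation}\label{alg}
u=\sqrt{\frac{\tau z}{2}},\qquad a=\frac{1+z}{2z}\,u,\qquad
r=\frac{1-z}{(2-h)u}=\frac{\sqrt{2G}\,(1-z)}{D\sqrt z},\qquad
m=\frac{\sqrt2\,G^{3/2}(1-z)^2}{D^2\sqrt z}.
\end{equation}
The second equation of (\ref{sys}) becomes $\dot s=-(u^2+a^2)/(a-u)<0$. Hence $s$ is a radial coordinate that increases inward, and
\begin{equation}\label{quad}
\frac{dl}{ds}=-\frac{2z(1-z)}{uQ},\qquad \frac{d\ln A}{ds}=-\frac{1-z^2}{Q},\qquad Q=1+2z+5z^2 .
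\end{equation}
It remains to impose $\dot r=1-ru$ and the first equation of (\ref{sys}). By Eq. (\ref{alg}),
\begin{equation}\label{rdot}
\dot r=\frac{1+z-h}{2-h},
\end{equation}
and the two conditions read
\begin{equation}\label{rm}
\frac{d\ln r}{ds}=-\frac{2z(1+z-h)}{Q},\qquad \frac{d\ln m}{ds}=\frac{(1-z)(1+z-h)}{Q}.
\end{equation}
On the other hand, differentiating Eq. (\ref{alg}) with the help of Eq. (\ref{sg}) gives
\begin{equation}\label{rm2}
\frac{d\ln r}{ds}=-\frac h2-\frac{1+z}{2z(1-z)}\frac{dz}{ds},\qquad
\frac{d\ln m}{ds}=1-\frac{3h}2-\frac{1+3z}{2z(1-z)}\frac{dz}{ds}.
\end{equation}
When Eqs. (\ref{rm}) and (\ref{rm2}) are equated, a factor $1+z$ cancels in the first pair and a factor $1+3z$ in the second. Both leave the same equation:
\begin{equation}\label{master}
\boxed{\ \frac{dz}{ds}=\frac{z(1-z)\,\big[4z-h(s)(1+5z)\big]}{1+2z+5z^2}\ }
\end{equation}
Every step can be reversed. Thus any solution of Eq. (\ref{master}) with $0<z<1$ solves all the field equations through Eqs. (\ref{alg}) and (\ref{quad}). The denominator never vanishes, and $z=0$ and $z=1$ are themselves solutions. Consequently, a solution that starts in $(0,1)$ remains there and exists on the whole interval $-\infty<s<s_*$.

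\section{Exact asymptotically flat solution}\label{S4}

\subsection{Existence and uniqueness}

We call a solution asymptotically flat with mass $M>0$ if $r\to\infty$, $A\to1$, $T\to0$ and $r^2u\to M$ as $l\to\infty$. The last condition gives $\nu=1+2M/r+o(1/r)$. For such a solution $ru\to0$, and Eq. (\ref{Err}) reads
\[
4(a-u)=[1+o(1)]\,r\,[2u^2+4u(a-u)].
\]
Hence $a-u\simeq ru^2/2>0$, and $\tau>0$ at large $l$. Every asymptotically flat solution is therefore described by Eq. (\ref{master}), with infinity at $s=-\infty$.

To bring in the mass we introduce
\begin{equation}\label{y}
y=\ln\frac{(1-z)^4(1+z)^2}{2z},\qquad \omega=\frac{1+5z}{1+z},\qquad \chi=\frac{4z(1-z)}{(1+z)Q}.
\end{equation}
Since $dy/dz=-Q/[z(1-z^2)]$, the map $z\mapsto y$ is a decreasing bijection from $(0,1)$ to the real line. Moreover,
\begin{equation}\label{lip}
1<\omega<3,\qquad \frac{d\omega}{dy}=-\chi,\qquad 0<\chi<\tfrac12 ,
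\end{equation}
where the last bound follows from $(1+z)Q-8z(1-z)=1-5z+15z^2+5z^3>0$. Equation (\ref{master}) becomes $dy/ds=1-(1-h)\omega$. Because $V$ is finite, $y-s$ has a limit as $s\to-\infty$. Calling this limit $\ln M^2$, we obtain
\begin{equation}\label{volt}
y(s)=s+\ln M^2-\int_{-\infty}^s(1-h)\,\omega(y)\,ds' .
\end{equation}

Every solution of Eq. (\ref{volt}) is asymptotically flat with mass $M$. Indeed, as $s\to-\infty$ we have $1-z\simeq(M^2\tau/2)^{1/4}$. Equations (\ref{alg}) and (\ref{rdot}) then give $r\to\infty$, $\dot r\to1$ and
\begin{equation}\label{mlim}
m^2=\frac{4e^{3\gamma+y-s}}{(1+z)^2}\longrightarrow M^2 .
\end{equation}
The integral for $\ln A$ in Eq. (\ref{quad}) converges, and the condition $A\to1$ fixes
\begin{equation}\label{A}
A=\exp\Big(-\int_{-\infty}^s\frac{1-z^2}{Q}\,ds'\Big).
\end{equation}

To solve Eq. (\ref{volt}) for a given $M$, we start from $y_0=s+\ln M^2-2\gamma$ and obtain $y_{k+1}$ by inserting $y_k$ on the right side. Since $|\omega-2|<1$, we have $|y_1-y_0|\leq V$. Equation (\ref{lip}) gives $|y_{k+1}-y_k|\leq\frac12\int|y_k-y_{k-1}|\,dV$, and hence $|y_{k+1}-y_k|\leq V^{k+1}/[2^k(k+1)!]$. The iteration therefore converges to a solution. Any solution obeys $|y-y_0|\leq V$, so the same induction gives
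\begin{equation}\label{err}
|y(s)-y_k(s)|\leq\frac{V(s)^{k+1}}{2^k\,(k+1)!}\qquad\text{for all } s<s_*,
\end{equation}
which also proves uniqueness.

We conclude that \emph{for every $f$ and every $M>0$ there is exactly one asymptotically flat solution of the form (\ref{tetrad}). It is given by Eqs. (\ref{alg}), (\ref{quad}) and (\ref{volt}), and $-T$ increases inward from $0$ to $\tau_*$.} The error bound (\ref{err}) does not depend on $M$ and does not require small couplings.

We shall need the dependence on $M$ at fixed $s$. The difference $\delta y$ of two solutions obeys $d\,\delta y/ds=(1-h)\bar\chi\,\delta y$, where $\bar\chi\in(0,\frac12)$ is the mean of $\chi$ between them. Integrating this equation and letting the two masses coincide gives
\begin{equation}\label{dyM}
\frac{\partial y}{\partial M}=\frac2M\,e^{J(s)},\qquad J(s)=\int_{-\infty}^s(1-h)\chi\,ds' .
\end{equation}
Together with $|y-y_0|\le V$, this shows that at each $s$ the value of $z$ decreases continuously from $1$ to $0$ as $M$ goes from $0$ to $\infty$.

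\subsection{Energy content}

In the Hamiltonian definition of \cite{US}, which is the one used in \cite{Nashed}, the energy inside a sphere is the surface integral of $ef_T\Sigma^{(0)01}$. For the tetrad (\ref{tetrad}) this density is proportional to $r^2uF\sin\theta$. With the normalization that gives the ADM mass in TEGR, the enclosed energy is $m$. Equation (\ref{mlim}) shows that the total energy is
\begin{equation}
E=M
\end{equation}
for every $f$. The couplings can appear in $E$ only if it is expressed through other integration constants.

The energy also determines the lapse. We have $r^2F\dot A=Am(1+z)/(2z)$, which tends to $M$ at infinity. By Eqs. (\ref{quad}), (\ref{rm}) and (\ref{master}), its logarithmic derivative with respect to $s$ is
\[
-\frac{h(1-z)}{Q}-\frac{(1-z)[4z-h(1+5z)]}{(1+z)Q}=-(1-h)\chi .
\]
Comparison with Eq. (\ref{dyM}) gives
\begin{equation}\label{komar}
r^2F\dot A=Me^{-J},\qquad r^2F\dot A\;\frac{\partial y}{\partial M}=2 .
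\end{equation}
At fixed $s$, Eq. (\ref{alg}) gives $\partial\ln r/\partial y=(1+z)^2/(2Q)$ and $\partial\ln m/\partial y=(1+z)(1+3z)/(2Q)$. Along a solution, $d\ln m/d\ln r=-(1-z)/(2z)$ wherever $\dot r\neq0$. At such points, therefore,
\begin{equation}\label{lapse}
\Big(\frac{\partial m}{\partial M}\Big)_r=\frac{m(1+z)}{4z}\,\frac{\partial y}{\partial M}=\frac1A .
\end{equation}

\subsection{The first-order limit}

As a check we recover the perturbative solution. Let $\mathcal M=m-m^2/(2r)$. Equations (\ref{Err}) and (\ref{sys}) give $dm/dr=-r^2D/4$ and $G=2m^2/r^4+mD/r$. With Eq. (\ref{lapse}) we find the exact relations
\begin{equation}
\frac{d\mathcal M}{dr}=\frac{r^2}{4}(G-D)=\frac{r^2}{4}\big[T-f+\tau(F-1)^2\big],\qquad
\mu=\frac{1-2\mathcal M/r}{(\partial\mathcal M/\partial M)_r^2},\qquad \nu=\Big(1-\frac{m}{rF}\Big)^{-2}.
\end{equation}
To first order in $\alpha$ and $\beta$, at fixed $r>2M$, we may insert the Schwarzschild value $\tau=(1-w)^4(1+w)^2/(2M^2w)$, where $w=\sqrt{1-2M/r}$. For the model (\ref{cubic}) this gives
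\begin{gather}
\mathcal M=M+\frac{\alpha I_2}{2M}-\frac{\beta I_3}{6M^3},\qquad
I_2=\int_w^1\frac{(1-x)^4}{x}\,dx,\qquad I_3=\int_w^1\frac{(1-x)^8(1+x)^2}{x^2}\,dx,\nonumber\\
\mu=w^2-\frac{\alpha}{2M^2}\Big[(1-3w^2)I_2+(1-w)^5(1+w)\Big]+\frac{\beta}{6M^4}\Big[(1-7w^2)I_3+\frac{(1-w)^9(1+w)^3}{w}\Big].
\end{gather}
At $\beta=0$ this is the known quadratic solution, Eq. (2.13) of \cite{PS}. Both corrections diverge as $w\to0$, so the inner region has to be studied with Eq. (\ref{master}) itself.

\section{Singularities of the polynomial models}\label{S5}

The Kretschmann scalar of the metric (\ref{tetrad}) is a sum of squares,
\begin{equation}\label{K}
K=4\Big(\frac{\ddot A}{A}\Big)^2+8\Big(\frac{a\dot r}{r}\Big)^2+8\Big(\frac{\ddot r}{r}\Big)^2+4\Big(\frac{1-\dot r^2}{r^2}\Big)^2 .
\end{equation}
We evaluate it as $\tau\to\tau_*$.

\subsection{Models in which $\Delta$ has a zero}\label{S5a}

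In this subsection $f$ need not be a polynomial. If $\Delta(\tau_*)=0$, then $s_*$ and $V(s_*)$ are finite, so $z$ tends to some $z_*\in(0,1)$. By Eqs. (\ref{alg}) and (\ref{quad}), $l$ has a finite limit $l_*$, and $r$, $A$, $u$ and $a$ have finite positive limits. By Eq. (\ref{sys}), $\dot D$ has a finite negative limit. At $\tau_*$ we also have $dF/d\tau=-F/(2\tau_*)<0$. Therefore
\[
\dot F=\frac{dF}{d\tau}\,\frac{\dot D}{\Delta}\asymp\frac1\Delta .
\]
Equation (\ref{XZ}) shows that $\ddot r$ and $\ddot A$ diverge at this rate, so $K\asymp\Delta^{-2}$. If the zero has order $j$, then $l-l_*\asymp(\tau_*-\tau)^{j+1}$ and
\begin{equation}\label{fold}
K\asymp(l-l_*)^{-2j/(j+1)} .
\end{equation}
Thus, \emph{for every mass the solution ends at a naked curvature singularity, on a sphere of finite radius $r_*$ and finite redshift.}

This is the singularity found numerically in \cite{ML}, for parameters that correspond to $\alpha=2$, $\beta=0$ and $M=1$. In that case $\tau_*=1/6$, $D(\tau_*)=1/12$, $G(\tau_*)=2/27$, and $\gamma$ decreases from $0$ to $\ln(8/9)$. The bound $1<\omega<3$ in Eq. (\ref{volt}) gives $3/32<e^{y(s_*)}<243/2048$. Hence $0.518<z_*<0.546$ and $2.83<r_*<3.10$, consistent with the value $3.0218$ reported there.

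\subsection{Models with $\Delta>0$: the critical mass}\label{S5b}

Now let $f$ be a polynomial of degree $n\geq2$, with $\Delta>0$ for all $\tau>0$. As $\tau\to\infty$ we have $s=n\ln\tau+{\rm const}+O(1/\tau)$ and $h=1/n+O(1/\tau)$. The square bracket in Eq. (\ref{master}) therefore converges, uniformly in $z$, to
\begin{equation}
\frac{4n-5}{n}\,(z-z_n),\qquad z_n=\frac1{4n-5}.
\end{equation}
For each small $\delta>0$ there is an $s_\delta$ beyond which the bracket is less than $-\delta$ for $z\leq z_n-\delta$ and greater than $\delta$ for $z\geq z_n+\delta$. The derivative of $\ln[z/(1-z)]$ is the bracket divided by $Q$, and $Q<8$. A solution that lies in one of these two strips at some $s\geq s_\delta$ thus stays there, and tends to $0$ or to $1$ exponentially in $s$. A solution for which this never happens, for any $\delta$, tends to $z_n$.

The masses with $z\to0$ are those for which $z<z_n-\delta$ at some $s\geq s_\delta$. By the remark after Eq. (\ref{dyM}), they form a nonempty open interval that extends to $\infty$. In the same way, the masses with $z\to1$ form a nonempty open interval that extends to $0$. Two disjoint open intervals cannot cover $(0,\infty)$, so at least one mass has $z\to z_n$. There cannot be two such masses, because $|\delta y|$ increases once $h<1$ and so cannot tend to zero. Hence \emph{there is a unique critical mass $M_c\in(0,\infty)$, and $z$ tends to $0$, $z_n$ or $1$ according as $M>M_c$, $M=M_c$ or $M<M_c$.} We now find the geometry in each case.

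\medskip\noindent
\underline{The case $M>M_c$:} Equation (\ref{master}) gives $d\ln z/ds=-1/n+O(z)+O(1/\tau)$, and both error terms are integrable. So $z\tau$ has a positive limit, and by Eq. (\ref{alg}) so do $u$ and $r$. Let $r_0$ be the limit of $r$. Equation (\ref{quad}) gives $A\asymp\tau^{-n}$ and shows that $l$ has a finite limit $l_0$, with $l-l_0\simeq2nz/u\simeq n/a$. Since $d\ln a/ds\to1/n$ and $\dot s\simeq-a$, we have $\ddot A/A=\dot a+a^2\simeq(1-1/n)a^2$. The other curvature components in Eq. (\ref{K}) are $O(a)$. With Eq. (\ref{rdot}) we obtain
\begin{equation}\label{super}
\dot r\to\frac{n-1}{2n-1},\qquad \mu\asymp(r-r_0)^{2n},\qquad K\simeq\frac{4n^2(n-1)^2}{(l-l_0)^4}.
\end{equation}
The redshift is infinite at $r_0$, but this sphere is a curvature singularity. Radial light rays reach it at a finite value of their affine parameter $\int A\,dl$.

\medskip\noindent
\underline{The case $M=M_c$:} Here $u\asymp a\asymp\sqrt\tau$ and $r\asymp\tau^{-1/2}\to0$. Equations (\ref{quad})--(\ref{rm}) give
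\begin{equation}\label{crit}
\dot r\to\frac{4n^2-8n+5}{(4n-5)(2n-1)}\in(0,1),\qquad \frac{d\ln A}{d\ln r}\to\frac{4n(n-1)(2n-3)}{4n^2-8n+5},\qquad K\asymp r^{-4}.
\end{equation}
For the last relation, note that $\dot s=O(1/r)$ makes every component in Eq. (\ref{K}) $O(r^{-2})$, and that the last component is exactly of this order.

\medskip\noindent
\underline{The case $M<M_c$:} Now $d\ln(1-z)/ds=-(2n-3)/(4n)$ up to integrable terms. Hence $1-z\asymp\tau^{-(2n-3)/4}$, $a\simeq u\simeq\sqrt{\tau/2}$ and $r\asymp\tau^{-(2n-1)/4}\to0$. Equations (\ref{quad}) and (\ref{rm}) show that $A$ and $m$ have finite positive limits. Again $\dot s=O(1/r)$, so $\dot a$, $\dot u$ and $\ddot r/r=-\dot u-u\dot r/r$ are $O(u/r)$. Every component in Eq. (\ref{K}) is then $O(u/r)$, and the last one is $\simeq2u/r$. Therefore
\begin{equation}\label{sub}
1-\dot r\asymp r^{(2n-3)/(2n-1)},\qquad |T|\asymp r^{-4/(2n-1)},\qquad K\asymp r^{-2(2n+1)/(2n-1)} .
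\end{equation}
The tetrad extends continuously to $r=0$ in Cartesian coordinates. The singularity is naked, but much milder than that of the Schwarzschild solution, for which $K\asymp r^{-6}$.

\medskip
Equations (\ref{fold}) and (\ref{super})--(\ref{sub}) cover all cases. Thus, \emph{for every nonlinear polynomial $f$ and every $M>0$, the solution ends at a curvature singularity and no horizon lies outside it.}

\subsection{The quadratic and cubic models}

For the model (\ref{cubic}), $\Delta=1-3\alpha\tau+5\beta\tau^2$. Apart from TEGR, this has no positive zero exactly when
\begin{equation}\label{region}
\beta=0,\ \ \alpha<0,\qquad\text{or}\qquad \beta>0,\ \ 3\alpha<\sqrt{20\beta}.
\end{equation}
These are the couplings for which a critical mass exists.

In the quadratic case we can bound $M_c$ closely. On dimensional grounds $M_c^2\propto|\alpha|$, so we set $\alpha=-1$. Then $D=\tau(1+\frac32\tau)$ and $G=\tau(1+\tau)^2$. In terms of $v=\omega-2=(3z-1)/(1+z)$ we have
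\begin{equation}\label{veq}
\frac{dy}{d\tau}=\Gamma\Big(\frac2\tau-v\Big),\qquad \Gamma=\frac{d\gamma}{d\tau}=\frac{1+3\tau}{(1+\tau)(2+3\tau)},\qquad
\frac{dy}{dv}=-\frac{2(5+2v+v^2)}{(1-v^2)(3-v)} .
\end{equation}
On the critical solution $z\to1/3$, $v\to0$ and $e^y\to128/243$. Since $G^2/D^3\to8/27$, Eq. (\ref{volt}) gives
\begin{equation}\label{Mc}
M_c^2=\Big(\frac{32}{81}\Big)^2\exp\int_0^\infty\Gamma v\,d\tau .
\end{equation}

Let $\hat v(\tau)$ be a trial function that tends to zero, and let $\hat y$ be the corresponding value of $y$. Suppose that $d\hat y/d\tau>\Gamma(2/\tau-\hat v)$ for all $\tau>0$, so that $d(\hat y-y)/d\tau>\Gamma(v-\hat v)$. The differences $\hat y-y$ and $v-\hat v$ have the same sign. If they were nonnegative at one point, $\hat y-y$ would increase from there on and could not tend to zero. Hence $v<\hat v$ everywhere. The opposite differential inequality gives $v>\hat v$.

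For $\hat v=1/(1+2\tau)$, the first inequality reduces to $4+12\tau+10\tau^2>(1+3\tau)^2$, which is true. For $\hat v=6q/13$, with $q=1/(1+\tau)$, the opposite inequality holds:
\[
\frac{d\hat y}{d\tau}\leq\frac{20}{13}\,\frac{q^2}{1-\hat v}<\frac{20}{13}\,\frac{q^2}{1-2q/3}\leq\frac{20}{13}\,\frac{q^2(3-2q)}{(3-q)(1-q)}<q^2\,\frac{3-2q}{3-q}\Big(\frac2{1-q}-\frac6{13}\Big)=\Gamma\Big(\frac2\tau-\hat v\Big).
\]
The first step uses $1+\frac25\hat v+\frac15\hat v^2\leq(1+\hat v)(1-\frac13\hat v)$, valid for $0\le\hat v\leq\frac12$. The two integrals $\int_0^\infty\Gamma\hat v\,d\tau$ equal $\ln\frac{27}{16}$ and $\frac6{13}(2-3\ln\frac32)$, respectively. Equation (\ref{Mc}) then gives
\begin{equation}\label{Mcb}
0.224\,|\alpha|<M_c^2<\tfrac{64}{243}\,|\alpha|<0.264\,|\alpha| .
\end{equation}
A singular sphere of infinite redshift therefore occurs exactly for $-\alpha_cM^2<\alpha<0$, where $\alpha_c$ is a number between $3.79$ and $4.47$. This accounts for the limited range of $\alpha$ observed in \cite{DIS}. Table \ref{T1} collects the results.

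\begin{table}[h]
\caption{\label{T1}Inner end of the exact solution of the model (\ref{cubic}), for $(\alpha,\beta)\neq(0,0)$. In the last row the exponent $-1$ becomes $-4/3$ when $3\alpha=\sqrt{20\beta}$.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Couplings & Mass & Radius & $\mu=g_{tt}$ & Limit of $\dot r$ & $K$\\
\hline
$\beta=0$, $\alpha<0$ & $M>M_c$ & $r_0>0$ & $(r-r_0)^4$ & $1/3$ & $(r-r_0)^{-4}$\\
 & $M=M_c$ & $0$ & $r^{16/5+o(1)}$ & $5/9$ & $r^{-4}$\\
 & $M<M_c$ & $0$ & positive limit & $1$ & $r^{-10/3}$\\
\hline
$\beta>0$, $3\alpha<\sqrt{20\beta}$ & $M>M_c$ & $r_0>0$ & $(r-r_0)^6$ & $2/5$ & $(r-r_0)^{-4}$\\
 & $M=M_c$ & $0$ & $r^{144/17+o(1)}$ & $17/35$ & $r^{-4}$\\
 & $M<M_c$ & $0$ & positive limit & $1$ & $r^{-14/5}$\\
\hline
all others & any & $r_*>0$ & positive limit & finite & $(l-l_*)^{-1}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Black holes and their thermodynamics}\label{S6}

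We now return to a general $f$. With $d\rho=A\,dl$, $dt_+=dt+dl/A$ and $N=A^2$, the metric takes the Eddington--Finkelstein form
\begin{equation}
g=N\,dt_+^2-2\,dt_+\,d\rho-r^2d\Omega^2 .
\end{equation}
We say that there is a \emph{smooth horizon} if $N\to0$ at a finite value of $\rho$, taken to be $0$, and if $N$ and $r$ are $C^\infty$ up to $\rho=0$, with $r(0)=r_h>0$. By a BH we mean an asymptotically flat solution with a smooth horizon. This is a condition on the metric, and the Schwarzschild solution of TEGR satisfies it.

The horizon is nondegenerate if $N'(0)>0$. In that case $l=\int_0^\rho d\rho/\sqrt N$ is $\sqrt\rho$ times a smooth positive function of $\rho$. It follows that $r$ and $A/l$ are smooth positive functions of $l^2$. Conversely, such $r$ and $A$ give a nondegenerate smooth horizon, because $\rho$ is then a smooth function of $l^2$ with positive derivative. We call a smooth function \emph{flat} if its Taylor series at the horizon vanishes.

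\subsection{Necessary conditions for a horizon}

The lapse is positive for $\tau<\tau_*$, so a horizon can occur only as $\tau\to\tau_*$. By Section \ref{S5a}, $\Delta$ can have no positive zero.

Next we exclude a degenerate horizon. At a smooth horizon $\dot r=A\,dr/d\rho\to0$, and so $ru\to1$. Since $0<a-u<a$, Eq. (\ref{sys}) gives
\[
\Big|\frac{\dot m}{m}\Big|=\frac{(a-u)|\dot r|}{ru}\leq C\dot A
\]
near the horizon, for some constant $C$. Hence $m$ is bounded, and so is $F=m/(r^2u)$. Equations (\ref{Err}) and (\ref{sys}), together with $u^2+a^2>(a-u)^2$, then give
\[
\frac{d}{dl}\,\frac1D>\frac{r}{4F}\geq{\rm const}>0 .
\]
As $1/D$ is positive, $l$ cannot decrease to $-\infty$. A horizon with $N'(0)=0$ would lie at $l=-\infty$, so the horizon is nondegenerate.

We now use parity in $l$. With $ru=1-\dot r$, the equation $aX=uZ$ becomes
\begin{equation}\label{parity}
raX+\dot rZ=Z .
\end{equation}
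The functions $r$, $X$ and $Z$ are smooth and even, while $\dot r$ and $a\simeq1/l$ are odd. The expansion of the left side of Eq. (\ref{parity}) thus contains only odd powers of $l$, and that of the right side only even powers. Both must vanish, so $Z$ is flat. By Eq. (\ref{XZ}), $\dot F/F=-Z/a$ is flat too.

Moreover, $l\tau=l(4ua-2u^2)$ is smooth and tends to $4/r_h$. Thus $\tau\to\infty$, in agreement with \cite{CLL}, and $\sigma=1/\tau$ is a smooth function of $l$ with $\dot\sigma(0)>0$. It follows that $F$ is a smooth function of $\sigma$ whose derivatives all vanish at $\sigma=0$. We have shown that a BH can exist only if $f$ is defined for all $T\leq0$ and
\begin{align}
&f_T+2Tf_{TT}>0\qquad\text{for all } T<0,\label{H1}\\
&\lim_{T\to-\infty}|T|^p\,\frac{d^jf}{dT^j}=0\qquad\text{for all } j\geq2,\ p\geq0 .\label{H2}
\end{align}

The parity argument is local: it needs only a nondegenerate horizon and $F\neq0$. If $N$ and $r$ are analytic at $\rho=0$, it gives $Z\equiv0$, so $F$ is constant for large $\tau$. Thus, \emph{for analytic $f$, an analytic nondegenerate horizon is possible only if $f$ is linear.}

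\subsection{Existence of the horizon}

Assume now that Eqs. (\ref{H1}) and (\ref{H2}) hold, and let $M>0$ be arbitrary. Then $F$ approaches a limit $F_\infty$ faster than any power of $\sigma$, and $F_\infty>0$ because $\sqrt\tau F$ increases. Up to a flat function of $\sigma$, we have $f=F_\infty T+{\rm const}$. Therefore $h$ and $\lambda=ds/d\ln\tau=\tau\Delta/D$ are smooth functions of $\sigma\geq0$, both equal to $1$ at $\sigma=0$. In particular, $s_*=\infty$ and $V(\infty)$ is finite. Equation (\ref{volt}) shows that $y-s$ converges as $s\to\infty$. Hence $z\to0$, and $\zeta=z/\sigma$ has a finite positive limit.

Equations (\ref{master}) and (\ref{quad}) can be written as
\begin{gather}
\frac{d\ln\zeta}{d\sigma}=-\frac1\sigma\Big\{1+\frac{\lambda(1-z)[4z-h(1+5z)]}{Q}\Big\},\qquad
\frac{d\ln(A/\sigma)}{d\sigma}=\frac1\sigma\Big\{\frac{\lambda(1-z^2)}{Q}-1\Big\},\nonumber\\
\frac{dl}{d\sigma}=\frac{2\lambda\zeta(1-z)}{uQ},\qquad u=\sqrt{\zeta/2}.\label{reg}
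\end{gather}
Each expression in braces is a smooth function of $(\sigma,z)$ that vanishes at $(0,0)$. After the substitution $z=\sigma\zeta$, it is $\sigma$ times a smooth function of $(\sigma,\zeta)$. The system (\ref{reg}) is therefore regular at $\sigma=0$, and its solution is smooth there, with $dl/d\sigma>0$. We put $l=0$ at $\sigma=0$. By Eqs. (\ref{alg}) and (\ref{rdot}), $r$ and $A/l$ are smooth positive functions of $l\geq0$, and $\dot r(0)=0$.

It remains to show that they are smooth functions of $l^2$. Condition (\ref{H2}) makes $\dot F$ flat, so $X$ and $Z$ are flat by Eq. (\ref{XZ}). Since $d(\dot r/A)/dl=-rX/A$, the ratio $\dot r/A$ equals a constant $c$ up to a flat function. The Taylor series of $r$ and $A$ consequently solve
\begin{equation}\label{kottler}
\dot r=cA,\qquad \ddot A=-\frac{A(1-c^2A^2)}{r^2},\qquad r(0)=r_h,\quad A(0)=0,\quad \dot A(0)=\kappa>0 .
\end{equation}
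This problem determines the series uniquely, and it is invariant under $(l,A,r)\to(-l,-A,r)$. So the series of $r$ and $A/l$ are even, and both functions have smooth even extensions to $l<0$. By Whitney's theorem \cite{Whitney}, a smooth even function of $l$ is a smooth function of $l^2$. The horizon is therefore smooth.

We have proved that \emph{an $f(T)$ theory has a BH of the form (\ref{tetrad}) with $M>0$ if and only if it satisfies Eqs. (\ref{H1}) and (\ref{H2}). In that case the solution is a nondegenerate BH for every $M>0$.}

For example, consider the entire function
\begin{equation}\label{ex}
f(T)=T+\Big(\tfrac12\alpha T^2+\tfrac13\beta T^3\Big)\exp\big[-(T/T_0)^{2k}\big],
\end{equation}
with a fixed integer $k\geq1$. It satisfies Eq. (\ref{H2}). Also, $\Delta=1+O(|\alpha|T_0+|\beta|T_0^2)$ uniformly in $T$, so it satisfies Eq. (\ref{H1}) for small $T_0>0$. This theory has BHs of every mass, although it agrees with the model (\ref{cubic}) up to $O(T^{2k+2})$. The same construction applies to any polynomial. Hence no finite number of Taylor coefficients of $f$ can decide whether BHs exist.

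\subsection{Thermodynamics}

For these BHs the surface gravity is $\kappa=\dot A(0)$, and the Hawking temperature is $T_h=\kappa/(2\pi)$. Equations (\ref{alg}) and (\ref{y}) give $r^2(1-z^2)^2=4e^{\gamma+y-s}$. Taking $s\to\infty$ in this relation and in Eq. (\ref{komar}), we obtain
\begin{equation}\label{rhT}
r_h=2M\exp\Big(-\int_{-\infty}^{\infty}\frac{2z(1-h)}{1+z}\,ds\Big),\qquad T_h=\frac{Me^{-J(\infty)}}{2\pi F_\infty r_h^2}.
\end{equation}
For $h\equiv1$ these are the Schwarzschild values. The temperature is always positive.

Since $|J(\infty)-J(s)|\leq\frac12[V(\infty)-V(s)]$ for all $M$, we may differentiate $r_h$ with respect to $M$ under the limit. Equation (\ref{komar}) then gives
\[
\frac{d\ln r_h}{dM}=\frac12\lim_{s\to\infty}\frac{\partial y}{\partial M}=\frac1{\kappa F_\infty r_h^2}.
\]
This is the first law,
\begin{equation}\label{first}
dM=T_h\,dS,\qquad S=\pi F_\infty r_h^2 ,
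\end{equation}
and Eq. (\ref{rhT}) gives the Smarr relation $2T_hS=Me^{-J(\infty)}$.

The entropy $\frac14f_T\times{\rm area}$ was proposed in \cite{Miao} as an approximation for small $f_{TT}$, and it was assumed in \cite{Nashed}. Equation (\ref{first}) shows that \emph{it satisfies the first law exactly for every BH of the form (\ref{tetrad})}, with $f_T$ evaluated at $T=-\infty$. Our law compares neighboring static solutions. It does not address the entropy production found in \cite{Miao} when matter crosses a horizon.

\section{Discussion and conclusions}\label{S7}

We have replaced the first-order quadratic and cubic solutions of \cite{DI,BFP,Nashed} by the full asymptotically flat solution for an arbitrary $f$. The solution is unique for each positive mass, and its energy equals that mass. It is not elementary in general, but Eq. (\ref{err}) controls it throughout the space-time.

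The full solution changes the interpretation of the quadratic and cubic models. They have no regular horizon for any nonzero couplings, however small. The temperatures and entropies calculated from the truncated metric therefore do not belong to a BH of these models. The softening of the central singularity, suggested in \cite{Nashed} from a series in $1/r$, does occur, but only for the couplings (\ref{region}) and for $M\leq M_c$. Its true strength is given in Table \ref{T1}. The behavior seen numerically for the quadratic model in \cite{ML,DIS} is part of a classification that holds for every polynomial.

BHs exist precisely in the theories that obey Eqs. (\ref{H1}) and (\ref{H2}), which become linear at large negative $T$ faster than any power. Their metrics are smooth at the horizon and they satisfy the first law (\ref{first}). As for the Schwarzschild solution of TEGR with this tetrad, $T$ diverges at the horizon and only the metric extends across it. If finite torsion invariants are required as well \cite{CLL}, the tetrad (\ref{tetrad}) has no BH in any of the theories considered here.

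Our results concern the tetrad (\ref{tetrad}) with positive mass. They do not apply to the boosted frames with constant $T$ that carry the Schwarzschild metric \cite{FF}, to the complex tetrad of \cite{BGGSP}, or to the theories with $f_T(0)=0$ in which extremal solutions were found in \cite{ML}. We have not studied the dynamical stability of the solutions.

\end{document}
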